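\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}

\newcommand{\K}{\mathrm{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Cay}{\mathrm{Cay}}
\newcommand{\Had}{\mathrm{Had}}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\AGL}{\mathrm{AGL}}
\newcommand{\PSL}{\mathrm{PSL}}

\begin{document}

\title[Two-arc-transitive bicirculants]{Two-arc-transitive bicirculants:\\ a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the classification of finite connected $2$-arc-transitive bicirculants. The list stated by Jin in 2022 is incomplete: it omits the Hadamard graphs on $16$, $32$ and $48$ vertices. We prove that these are the only omissions, and that several entries of the list can be deleted. The proof starts from the known primitive groups containing a semiregular cyclic subgroup with at most two orbits. It uses no earlier classification of graphs or of their covers.
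\end{abstract}

\maketitle

\section{Introduction}

A \emph{$2$-arc} of a graph $\Gamma$ is a path $(u,v,w)$ with $u\neq w$. For $G\leq\Aut(\Gamma)$, we call $\Gamma$ \emph{$(G,2)$-arc-transitive} if it has $2$-arcs and $G$ is transitive on its vertices, arcs and $2$-arcs. When $G=\Aut(\Gamma)$ we say \emph{$2$-arc-transitive}. A \emph{bicirculant} is a graph with a cyclic group of automorphisms that is semiregular with two orbits on the vertices.

The arc-transitive bicirculants of valency $3$, $4$ and $5$ are known \cite{P,KKMW,AHK}. Alspach, Conder, Maru\v{s}i\v{c} and Xu \cite{ACMX} found the $2$-arc-transitive circulants. Du, Malni\v{c} and Maru\v{s}i\v{c} \cite{DMM} treated Cayley graphs of dihedral groups, and Qiao, Du and Koolen \cite{QDK} added further examples. Devillers, Giudici and Jin \cite{DGJ} described the basic normal quotients of arc-transitive bicirculants. Jin \cite[Theorem 1.1]{Jin} then stated a classification of all connected $2$-arc-transitive bicirculants. His proof draws on \cite{ACMX,AHK,DGJ,DMM} and on several classifications of cyclic and metacyclic covers, among them \cite{DMW,XD,XDKX}. (All our references to \cite{Jin} are to its arXiv text.)

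That theorem is false as stated. The $4$-cube, with vertex set $\{\pm1\}^4$, is $2$-arc-transitive, and its automorphism $(x_1,x_2,x_3,x_4)\mapsto(-x_4,x_1,x_2,x_3)$ has two cycles of length $8$. Yet it is not in the list. Two more graphs are missing, and the correct statement is as follows.

\begin{theo}\label{main}
Every connected $2$-arc-transitive bicirculant is isomorphic to one of the following graphs:
\begin{itemize}
\item[(1)] $C_{2n}$ with $n\geq2$;
\item[(2)] $\K_{2n}$ with $n\geq2$;
\item[(3)] $\K_{n,n}$ with $n\geq3$;
\item[(4)] $\K_{n,n}-n\K_2$ with $n\geq4$;
\item[(5)] $B(\PG(d-1,q))$ with $d\geq3$ and $q$ a prime power;
\item[(6)] $\Gamma(d,q,r)$ with $d\geq2$, $q$ a prime power and $r\mid q-1$;
\item[(7)] the Petersen, Desargues and dodecahedron graphs, $GP(12,5)$ and $GP(24,5)$;
\item[(8)] the folded $5$-cube;
\item[(9)] $X(3,2)$;
\item[(10)] $B(H(11))$ and $B'(H(11))$;
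\item[(11)] the Hadamard graphs $\Had(4)$, $\Had(8)$ and $\Had(12)$.
\end{itemize}
The three graphs in {\rm(11)} are $2$-arc-transitive bicirculants, and none of them occurs in the list of \cite[Theorem 1.1]{Jin}.
\end{theo}

The graphs are defined in Section 2.2. All those in (1)--(10) occur in Jin's list. Thus his theorem becomes true when (11) is added, and its entries $X_1(4,q)$, $\K_{q+1}^{2d}$, $AT_Q$, $AT_D$ and $X_2(3)$ are not needed. The graphs in (11) are double covers of complete bipartite graphs. They are lost in \cite[Lemma 4.3]{Jin}, whose proof assumes that the cyclic group preserves the bipartition. The graph $\Had(4)$ is the $4$-cube, and is the known cover of $\K_{4,4}$ denoted by $X(2,2)$ in \cite{JLL}.

The main simplification is to factor out a largest suitable normal subgroup \emph{inside the cyclic group}. The group of the quotient is then primitive, or primitive on each bipartite half, so only cyclic covers have to be found. One transfer argument gives all the covers belonging to simple projective groups, and short cycles settle nearly all the rest. Our only deep input is Theorem \ref{groups}, due to Feit, Jones and M\"uller. It depends on the classification of finite simple groups, and it underlies \cite{Jin} as well.

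Several ingredients come from earlier work. Normal quotients are due to Praeger \cite{Pr}. The use of M\"uller's theorem for bicirculants, and the two ways in which blocks can meet the cyclic orbits, are from \cite{DGJ}. Voltages of short cycles and Schur multipliers are used in this subject in \cite{DMW,DMM,Jin}. The parity count in Section 3 is the classical one for difference sets with multiplier $-1$. The pairs $(R,S)$ in Lemma \ref{had} are instances of negaperiodic Golay pairs, a known source of Hadamard matrices \cite{BD}.

Section 2 collects the tools and the examples. Section 3 proves the reduction, Section 4 determines the cyclic covers, and Section 5 deduces Theorem \ref{main}.

\section{Preliminaries}

This section fixes notation, proves three lemmas on quotients and covers, and states the results that we quote.

\subsection{Graph theoretic notions}

Graphs are finite and simple. Until Section 5, $\Gamma$ is a connected $(G,2)$-arc-transitive graph of valency $k\geq3$. A vertex stabilizer $G_v$ is then $2$-transitive on the neighbourhood $\Gamma(v)$, and so is nonabelian.

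If $\Gamma$ is bipartite, $\Delta_1$ and $\Delta_2$ are its halves and $G^+$ is the subgroup of index $2$ fixing them. Otherwise we put $\Delta_1=\Delta_2=V(\Gamma)$ and $G^+=G$. For $L\leq G$ we write $L^+=L\cap G^+$, and $L'$ is the derived subgroup of $L$.

The quotient of $\Gamma$ by a $G$-invariant partition $\B$ is denoted by $\Gamma_\B$, or by $\Gamma_N$ if $\B$ is the set of orbits of $N\unlhd G$. We call $\Gamma$ an \emph{$N$-cover} of $\Gamma_N$ if $N$ is semiregular, its orbits contain no edges, and adjacent orbits are joined by perfect matchings.

\begin{lemma}\label{basic}
\begin{itemize}
\item[(1)] Let $\B$ be a $G$-invariant partition with at least three blocks. Then the neighbours of a vertex lie in distinct blocks, and the kernel of $G$ on $\B$ is semiregular. If $N\unlhd G$ has at least three orbits, then $\Gamma$ is an $N$-cover of $\Gamma_N$, and $G/N$ is faithful and $2$-arc-transitive on $\Gamma_N$.
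\item[(2)] Let $M\unlhd G^+$ and $v\in\Delta_1$. If $M_v$ moves a neighbour of $v$, then $M_v$ is transitive on $\Gamma(v)$, and $\langle M_u:u\in\Delta_1\rangle$ is transitive on $\Delta_2$.
\item[(3)] If $G^+$ is unfaithful on $\Delta_1$, then $\Gamma$ is complete bipartite.
\end{itemize}
\end{lemma}

\begin{proof}
(1) If one edge lay in a block then all would, and there would be only one block. If the ends of one $2$-arc lay in a block, the same would hold for all $2$-arcs, and there would be at most two blocks. So an element of the kernel that fixes a vertex fixes its neighbours, and is trivial by connectivity. The statements about $N$ follow.

(2) A nontrivial normal subgroup of a $2$-transitive group is transitive. Hence $M_u$ is transitive on $\Gamma(u)$ for all $u\in\Delta_1$, and connectivity gives the rest.

(3) By (2), the kernel on $\Delta_1$ is transitive on $\Delta_2$.
\end{proof}

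For the rest of this subsection, $\Gamma$ is an $N$-cover of $\Sigma=\Gamma_N$, where $N\unlhd G$ is abelian. A closed walk $W$ of $\Sigma$ lifts to a walk from a vertex $x$ to $x^{\omega(W)}$, where the \emph{voltage} $\omega(W)\in N$ does not depend on $x$. We write voltages additively. The map $\omega$ is a homomorphism from the integral cycle space of $\Sigma$ onto $N$, and it determines $\Gamma$ up to isomorphism; see \cite{GT}. The group $G/N$ acts on $N$, and $\omega(W^g)=\omega(W)^g$.

The cycle space of $\K_m$ is spanned by triangles. Those of $\K_{m,m}$ and of $\K_{m,m}-m\K_2$ ($m\geq4$) are spanned by $4$-cycles. Indeed, three vertices in one half have a common neighbour, so every path of length $4$ can be shortened modulo $4$-cycles.

\begin{lemma}\label{triangles}
Let $\Sigma=\K_m$ and $N\neq1$. If the oriented triangles have at most two distinct voltages, then $\Gamma$ is bipartite.
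\end{lemma}

\begin{proof}
The group $G/N$ is $3$-transitive. So these voltages form one orbit, which generates $N$ and is closed under negation. It consists either of involutions, or of two elements $\pm a$.

Unless $a$ has odd order, some homomorphism $N\to\Z_2$ sends the voltage of every triangle to $1$. It then sends the voltage of every closed walk to its length modulo $2$, and $\Gamma$ is bipartite.

Suppose that $a$ has odd order. Fix a vertex $u$, and form a tournament on the others by putting $v\to w$ when $\omega(u,v,w)=a$. A directed triangle $v\to w\to x\to v$ would give $\omega(v,w,x)=3a\neq\pm a$. So the tournament is a linear order, which the stabilizer of $u$ preserves or reverses. This is impossible, as that stabilizer is $2$-transitive on $m-1\geq3$ points.
\end{proof}

A $\pm1$-matrix $W$ of order $m$ defines a double cover of $\K_{m,m}$, in which $(i,\varepsilon)$ and $(j,\delta)'$ are adjacent when $W_{ij}=\varepsilon\delta$. All double covers arise in this way. The cover is a \emph{Hadamard graph} if $WW^{\mathsf T}=mI$.

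\begin{lemma}\label{squares}
Let $\Sigma$ be $\K_{m,m}$ or $\K_{m,m}-m\K_2$, and let $(u,x,v)$ be a $2$-arc of $\Sigma$. Suppose that $T\leq G^+/N$ centralizes $N$ and is $2$-transitive on each half, and that $T_{uv}$ is transitive on $\Sigma(u)\cap\Sigma(v)$. Then there is an epimorphism $T_{uv}\to N$ whose kernel contains $T_{uvx}$. In particular, $|N|$ divides $|\Sigma(u)\cap\Sigma(v)|$.

If $\Sigma=\K_{m,m}$ and $|N|=2$, then $\Gamma$ is a Hadamard graph.
\end{lemma}

\begin{proof}
For $g\in T_{uv}$, let $\lambda(g)$ be the voltage of the closed walk $(u,x,v,x^g)$. Since $T$ preserves voltages,
\[
\lambda(gg')=\omega(u,x,v,x^{g'})+\omega(u,x^{g'},v,x^{gg'})=\lambda(g')+\lambda(g).
\]
Every $4$-cycle is $T$-equivalent to some $(u,x^g,v,x^{g'})$, which has voltage $\lambda(g')-\lambda(g)$. So $\lambda$ is onto, and it vanishes on $T_{uvx}$.

In the last case we may take $T=G^+/N$. Then $\omega(u,x,v,y)=0$ for exactly half of the vertices $y\in\Sigma(u)$. This says that rows $u$ and $v$ of $W$ are orthogonal.
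\end{proof}

\subsection{The graphs appearing in Theorem \ref{main}}

Let $V=\F_q^d$. The graphs $B(\PG(d-1,q))$ and $B'(\PG(d-1,q))$ join the points of the projective space of $V$ to the incident and the non-incident hyperplanes, respectively.

Let $Z$ be the subgroup of index $r$ in $\F_q^*$. The vertices of $\Gamma(d,q,r)$ are the classes $Ze$ of nonzero vectors and the classes $Zf$ of nonzero linear forms, with $Ze\sim Zf$ when $f(e)\in Z$. This graph is connected. It is $2$-arc-transitive, because it admits a duality and the stabilizer of $e$ in $\GL(V)$ induces $\AGL(d-1,q)$ on the neighbours of $Ze$. Note that $\Gamma(d,q,1)=B'(\PG(d-1,q))$ and $\Gamma(2,q,1)=\K_{q+1,q+1}-(q+1)\K_2$.

The graphs $B(H(11))$ and $B'(H(11))$ are the incidence and non-incidence graphs of the $2$-$(11,5,2)$ design. The graph $X(3,2)$ has vertices $i,i'$ for $i\in\Z_{14}$, with $i\sim j'$ when $j-i\in\{0,1,9,11\}$. The graph $GP(n,r)$ has vertices $u_i,v_i$ for $i\in\Z_n$, with $u_i\sim u_{i+1}$, $u_i\sim v_i$ and $v_i\sim v_{i+r}$. The folded $5$-cube is the Cayley graph of $\Z_2^4$ with respect to a basis and the sum of that basis; its automorphism group is $\Z_2^4{:}S_5$.

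For $m=4,8,12$ there is one Hadamard matrix of order $m$ up to equivalence, and $\Had(m)$ denotes its Hadamard graph. If the first row is made constant, each other row splits the columns into two halves, and these halves are the blocks of a $3$-design. This design is unique, and its automorphism group is the $3$-transitive group $S_4$, $\AGL(3,2)$ or $M_{11}$, respectively; see \cite{CvL,Hall}.

\begin{lemma}\label{had}
For $m=4,8,12$, the graph $\Had(m)$ is a $2$-arc-transitive bicirculant that is not listed in \cite[Theorem 1.1]{Jin}.
\end{lemma}

\begin{proof}
Take vertices $u_i,v_i$ for $i\in\Z_{2m}$, and edges
\[
u_i\sim u_{i+r},\qquad v_i\sim v_{i+r+m},\qquad u_i\sim v_{i+s}\qquad(r\in R,\ s\in S),
\]
with $R$ and $S$ as in the table below. In the ring $\Z[x]/(x^m+1)$ put $\rho=\sum_{r\in R}x^r$, $\sigma=\sum_{s\in S}x^s$, $\bar\sigma=\sum_{s\in S}x^{-s}$ and $c_j=x^j+x^{-j}$. Expanding the products gives the last two columns.
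\[
\begin{array}{c|c|c|c|c}
m&R&S&\rho^2&\sigma\bar\sigma\\ \hline
4&\pm1&0,2&2&2\\
8&\pm1,\pm3&0,4,10,14&4+2c_2&4-2c_2\\
12&\pm1,\pm3,\pm7&0,2,4,10,18,20&6+2c_4&6-2c_4
\end{array}
\]
Modulo $m$, the set $R$ contains each odd residue once and $S$ contains each even residue once. So the quotient of this bicirculant by $i\mapsto i+m$ is $\K_{m,m}$. On the functions negated by $i\mapsto i+m$, the adjacency operator acts as
$\left(\begin{smallmatrix}\rho&\sigma\\ \bar\sigma&-\rho\end{smallmatrix}\right)$,
whose square is $(\rho^2+\sigma\bar\sigma)I=mI$. Hence $WW^{\mathsf T}=mI$, and the graph is $\Had(m)$.

After transposing and changing signs, any vertex can be taken to be the constant first row. The automorphisms of the $3$-design then fix that vertex and are $2$-transitive on its neighbours. Since $i\mapsto i+1$ interchanges the halves, $\Had(m)$ is $2$-arc-transitive.

Finally, $\Had(m)$ has even valency $k=m$ and order $4k$, a multiple of $16$. In Jin's list, the graphs of even valency $k\geq4$ are:
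\begin{itemize}
\item $\K_{n,n}$ and $\K_{n,n}-n\K_2$, of order at most $2k+2$;
\item $B(\PG(d-1,q))$, of order $2(qk+1)>4k$;
\item $\Gamma(d,q,r)$ and $B'(\PG(d-1,q))$ with $q$ even, of twice odd order;
\item sporadic graphs of orders $22$, $28$ and $30$.
\end{itemize}
None of them is $\Had(m)$.
\end{proof}

\subsection{Primitive groups}

The next theorem is due to Feit \cite[Theorem 4.1]{Feit} and Jones \cite{Jones} for one orbit, and to M\"uller \cite[Theorem 3.3]{Mu} for two.

\begin{theo}\label{groups}
Let $X$ be a primitive group of degree $m\geq3$ containing a semiregular cyclic subgroup with at most two orbits. Then $X$ has one of the following types.
\begin{itemize}
\item[(a)] $m$ is prime and $X\leq\AGL(1,m)$.
\item[(b)] $m=4$ and $X=A_4$ or $S_4$.
\item[(c)] $X$ has a $2$-transitive perfect characteristic subgroup $T$. Either $m=8$ and $X=T=\AGL(3,2)$, or $T$ is the socle of $X$ and is one of: $A_m$ with $m\geq6$; $\PSL(d,q)$ on $m=(q^d-1)/(q-1)\geq5$ points; $\PSL(2,11)$ with $m=11$; a Mathieu group $M_m$. If $T=M_{12}$ then $X=T$.
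\item[(d)] $m=10$ and $X=A_5$ or $S_5$, acting on pairs.
\item[(e)] $m=16$ and $\Z_2^4\unlhd X\leq\AGL(4,2)$, of rank at most $3$. If $X$ is $3$-transitive, it is $\AGL(4,2)$ or $\Z_2^4{:}A_7$.
\end{itemize}
If the cyclic subgroup is transitive, then $X$ has type {\rm(a)}, {\rm(b)} or {\rm(c)}, and $X\neq\AGL(3,2),M_{12}$.
\end{theo}

Below, the notation $\PSL(d,q)$ refers to the action on projective points, and $\PSL(2,11)$ to the action of degree $11$. We use the following standard properties of the groups $T$ of type (c); see \cite{Atlas,Cam}, and \cite[Theorem 5.1.4]{KL} for (F4).
\begin{itemize}
\item[(F1)] The derived subgroup of a point stabilizer $T_u$ is transitive on the other points.
\item[(F2)] If $X$ is $3$-transitive, then either $T$ is $3$-transitive, or $T=\PSL(2,q)$ with $q$ odd and $T$ has two orbits on ordered triples.
\item[(F3)] Every automorphism of $T$ preserves the class of point stabilizers, except in the following cases, where there is one more class. For $\PSL(d,q)$ with $d\geq3$ and for $\PSL(2,11)$, the second action is on the hyperplanes or on the blocks of the $2$-$(11,5,2)$ design, and $T_u$ has two orbits there, of different lengths. For $A_6$, $M_{12}$ and $\AGL(3,2)$, the group $T_u$ is transitive in the second action.
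\item[(F4)] A perfect central extension of $\PSL(d,q)$ by a group of order prime to $q$ is a quotient of $\SL(d,q)$. The Schur multipliers of $\PSL(3,2)$ and $\PSL(2,11)$ have order $2$.
\end{itemize}
A $p$-element $g$ of $\GL(t,p)$ satisfies $(g-1)^t=0$, and $\AGL(e,p)\leq\GL(e+1,p)$. Hence:
\begin{equation}\label{order}
\text{if $\GL(e+1,p)$ or $\AGL(e,p)$ has an element of order $p^j$, then $p^{j-1}\leq e$.}
\end{equation}

\begin{lemma}\label{designs}
Let $\Sigma$ be a connected bipartite graph of valency at least $3$ with an arc-transitive group $Y$. Suppose that $Y^+$ is faithful of type {\rm(b)} or {\rm(c)} on each half, and has a cyclic subgroup that is semiregular with at most two orbits on each half. Then one of the following holds:
\begin{itemize}
\item[(i)] $\Sigma=\K_{m,m}-m\K_2$;
\item[(ii)] $T=\PSL(d,q)$ with $d\geq3$, and $\Sigma=B(\PG(d-1,q))$ or $B'(\PG(d-1,q))$;
\item[(iii)] $T=\PSL(2,11)$, and $\Sigma=B(H(11))$ or $B'(H(11))$;
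\item[(iv)] $\Sigma=\K_{m,m}$, and $Y^+=\AGL(3,2)$ or $M_{12}$.
\end{itemize}
\end{lemma}

\begin{proof}
In type (b) put $T=A_4$. The actions of $T$ on the two halves differ by an automorphism, and $\Sigma(u)$ is an orbit of $Y_u\unrhd T_u$. If the actions are equivalent, then $T_u$ has orbits of lengths $1$ and $m-1$ on the other half, and (i) holds. Otherwise apply (F3). The case $T=A_6$ does not arise, since no element of order $3$ is fixed-point-free in both of its actions.
\end{proof}

\section{Reduction to primitive groups}

From now on, $H=\langle h\rangle\leq G$ is semiregular with two orbits on $V(\Gamma)$. We show that $\Gamma$ is a cyclic cover of a graph to which Theorem \ref{groups} applies. The first lemma is used again in Section 4.

\begin{lemma}\label{unfaithful}
Let $\Gamma$ be bipartite. Let $\B$ be a $G$-invariant partition with $m>1$ blocks of size $b>1$ in each half, and with abelian kernel $N$. Suppose that $b\leq2|N|$, that the stabilizer of a block induces a soluble group on it, and that $G^+/N$ is primitive but unfaithful on the blocks in $\Delta_1$.

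Then $|N|=b$ and $\Gamma$ is an $N$-cover of $\K_{m,m}$. Moreover, $G^+/N$ has an elementary abelian minimal normal subgroup $M/N$, of order $m=p^e$, such that $M$ is regular on $\Delta_2$, is generated by the groups $M_v$ with $v\in\Delta_1$, and equals $N\rtimes M_v$ for each such $v$. If $M$ centralizes $N$, then $M$ is elementary abelian.
\end{lemma}

\begin{proof}
By Lemma \ref{basic}(1), $m\geq k\geq3$ and $\Gamma$ is not complete bipartite. So $G^+$ is faithful on $\Delta_1$. Let $M/N$ be a minimal normal subgroup of $G^+/N$ fixing every block in $\Delta_1$. Then $M$ embeds in the product of the groups it induces on those blocks, so it is soluble and $M/N$ is elementary abelian. By primitivity, $M/N$ is regular on the blocks in $\Delta_2$.

Let $v\in\Delta_1$. As $|M|=m|N|>b$, we have $M_v\neq1$. As $M_v\cap N=1$, the group $M_v$ moves a neighbour of $v$. By Lemma \ref{basic}(2), the groups $M_v$ generate a group that is transitive on the $mb\geq|M|$ vertices of $\Delta_2$. So this group is $M$, it is regular on $\Delta_2$, and $|N|=b$. It follows that $M=N\rtimes M_v$ and $k=|M_v|=m$.

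If $M$ centralizes $N$, then $M=N\times M_v$ is abelian and is generated by elements of order $p$.
\end{proof}

\begin{theo}\label{reduction}
Let $C$ be maximal among the subgroups of $H^+$ that are normal in $G$ and have at least three orbits. Then $\Gamma$ is a $C$-cover of $\Gamma_C$, and $G^+/C$ is primitive on each of its orbits on $V(\Gamma_C)$.
\end{theo}

\begin{proof}
By Lemma \ref{basic}(1), $\Gamma$ is a $C$-cover of $\Gamma_C$. The group $H/C$ is semiregular with two orbits on $\Gamma_C$. Since $C\leq G^+$, the graph $\Gamma_C$ is bipartite exactly when $\Gamma$ is. Passing to $\Gamma_C$, we may assume that
\begin{itemize}
\item[$(*)$] no nontrivial subgroup of $H^+$ with at least three orbits is normal in $G$.
\end{itemize}
Suppose that $G^+$ is imprimitive on $\Delta_1$, and let $B$ be a maximal proper block. Then $\B=B^G$ is a $G$-invariant partition. It has at least three blocks, since two blocks would form a bipartition. Let $N$ be its kernel, let $m$ be the number of blocks in $\Delta_1$, and put $\Sigma=\Gamma_\B$. Bars denote images in $G/N$. The group $\bar G^+$ is primitive on these $m\geq k$ blocks.

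\smallskip
\emph{Step 1: the blocks.} Let $D$ be the stabilizer of $B$ in $H$. The nonempty intersections of $B$ with the $H$-orbits are $D$-orbits.

Suppose that $B$ lies in one $H$-orbit. Then so does every block. As $H$ has only one subgroup of order $|B|$, all blocks are $D$-orbits. Since $N$ is semiregular, $D=N$, contrary to $(*)$.

So $B$ meets both $H$-orbits. Hence $\bar H$ is regular on $\B$, $D=H\cap N$ and $|B|=2|D|$. Thus $|N:D|\leq2$, and the squares in $N$ generate a subgroup of $D$ that is normal in $G$. By $(*)$, $N$ is an elementary abelian $2$-group, and $N=D$ only if $N=1$. Therefore
\[
(|B|,|N|)=(2,1),\ (2,2)\ \text{or}\ (4,4).
\]
Also, $\bar H^+$ is regular on the blocks in $\Delta_1$ and on those in $\Delta_2$.

\smallskip
\emph{Step 2: $\bar G^+$ is faithful on the blocks in $\Delta_1$.} If not, then $\Gamma$ is bipartite and Lemma \ref{unfaithful} applies. Take $M$ as there.

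Suppose that $M$ does not centralize $N$. By minimality, $M/N$ embeds in $\Aut(N)\leq S_3$. So $m=3$, $|N|=4$ and $|H|=12$. The group $\bar G\leq\Aut(\K_{3,3})$ has a normal Sylow $3$-subgroup $P/N$ of order $9$. Then $C_P(N)=N\times Z$ with $|Z|=3$ and $Z\unlhd G$. The subgroup of order $3$ in $H$ lies in $P$ and centralizes $D\neq1$, so it centralizes $N$. It therefore equals $Z$, contrary to $(*)$.

Hence $M$ is an elementary abelian $2$-group. As $\bar H^+$ embeds in $\AGL(e,2)$ and has order $2^e\geq3$, \eqref{order} gives $m=4$. Put $B_i=B^{h^i}$ for $i\in\Z_8$. For even $i$, let $M_i$ be the common stabilizer in $M$ of the vertices of $B_i$.

The element $h$ centralizes $D$, so $h^2$ centralizes $N$. The group $L=M_0M_2$ equals both $M_0(L\cap N)$ and $M_2(L\cap N)$, so $h^2$ normalizes it. Thus $L$ contains every $M_i$, and $L=M$. So $M_0$ is transitive on $B_2$. Since $G^+$ is $2$-transitive on the blocks in $\Delta_1$, the group $M_0$ is also transitive on $B_4$. Hence every vertex of $B_4$ is at distance $2$ from a given $u\in B_0$.

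On the other hand, the matching between adjacent blocks $B_i$ and $B_j$ commutes with $D$. So it either preserves the two $H$-orbits or interchanges them, and which occurs depends only on $\pm(i-j)$. Every path of length $2$ from $B_0$ to $B_4$ has one step $\pm1$ and one step $\pm3$. Those starting at $u$ therefore all end in the same $H$-orbit. This is a contradiction.

\smallskip
\emph{Step 3: the quotient graph.} For $v\in B$, the nonabelian group $G_v$ embeds in $\bar G_B$. So by Theorem \ref{groups}, $\bar G^+$ is $S_4$ or has type (c), and it is not $\AGL(3,2)$ or $M_{12}$. In particular it is $2$-transitive. If $\Gamma$ is not bipartite, then $\Sigma=\K_m$.

Let $\Gamma$ be bipartite. Then $\Sigma\neq\K_{m,m}$ by Lemma \ref{designs}. Write $\Sigma=\Cay(\Z_{2m},S)$, where $S=-S$ consists of odd residues. By $2$-transitivity, every nonzero even $x$ has the same number $\mu$ of representations $x=s+t$ with $s,t\in S$. Interchanging $s$ and $t$ shows that
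\[
\mu\equiv|\{s\in S:2s=x\}|\pmod 2.
\]
Suppose that $m$ is even. Taking $x=4$ shows that $\mu$ is even, and hence $S+m=S$. Taking $x=m$ now gives $\mu=|S|$, so $\Sigma=\K_{m,m}$, which we have excluded. Thus $m$ is odd, and doubling maps the odd residues other than $m$ bijectively to the nonzero even residues. By the congruence, $S$ contains all of the former. So $\Sigma=\K_{m,m}-m\K_2$ with $m\geq5$ odd.

\smallskip
\emph{Step 4: the contradiction.} Suppose that $N=1$. Then $G_v$ has index $2$ in $G_B$, so it contains $(G_B)'$. By (F1), which also holds for $S_4$, it is transitive on $\Sigma(B)$. Hence adjacent blocks are joined by perfect matchings. The involution interchanging the two vertices of each block is then an automorphism of $\Gamma$ centralizing $G$. We adjoin it to $G$, which does not change $\bar G$.

In all cases, then, $\Gamma$ is an $N$-cover of $\Sigma$ with $N=\Z_2$ or $\Z_2^2$. So $\bar G^+$ is $3$-transitive. If $m>4$, the perfect group $T$ centralizes $N$.

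If $\Gamma$ is bipartite, then $T$ is $3$-transitive by (F2), as $m$ is odd. By Lemma \ref{squares}, $|N|$ divides the odd number $m-2$, which is absurd.

If $\Gamma$ is not bipartite, we claim that the triangles of $\K_m$ have at most two voltages. For $m>4$ this follows from (F2). For $m=4$ the voltages do not depend on orientation and form an orbit of nonzero elements of $N$, so their number divides $4$ and is at most $3$. The claim contradicts Lemma \ref{triangles}.
\end{proof}

\section{Cyclic covers}

This section determines the covers left by Theorem \ref{reduction}. Note that $G'$ centralizes every cyclic normal subgroup of $G$, because cyclic groups have abelian automorphism groups. We begin with two small base graphs.

\begin{lemma}\label{small}
Let $\Gamma$ be a $C$-cover of $\Sigma$, where $C\unlhd G$ is cyclic.
\begin{itemize}
\item[(1)] If $\Sigma$ is the cube $\K_{4,4}-4\K_2$, then $\Gamma$ is $\Sigma$, $\Gamma(2,3,2)$, $GP(12,5)$ or $GP(24,5)$.
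\item[(2)] If $\Sigma$ is the Petersen graph, then $\Gamma$ is $\Sigma$, the Desargues graph or the dodecahedron graph.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Here $G/C$ is the full group of order $48$. Its derived subgroup consists of rotations and is transitive on the six coherently oriented faces. These span the cycle space and have sum zero. So they have a common voltage $c$, which generates $C$ and satisfies $6c=0$. Hence $t=|C|$ divides $6$, and $t$ determines $\Gamma$.

For $t\mid6$, reducing indices modulo $4$ makes $GP(4t,5)$ a cover of the cube with group $4\Z_{4t}$. The outer face, the side faces and the inner face have voltages $4$, $5-1$ and $-20$, which are equal modulo $24$. So $\Gamma\cong GP(4t,5)$. For $t=2$, this also applies to the double cover $\Gamma(2,3,2)$ of $\Gamma(2,3,1)$.

(2) Here $(G/C)'=A_5$. It has two orbits on the twelve pentagons, which are interchanged by $S_5$, and the stabilizer of a pentagon is dihedral of order $10$. So each pentagon can be reversed, and its voltage has order at most $2$. The pentagons span the cycle space, as the fundamental cycles of a breadth-first spanning tree show. Hence $|C|\leq2$.

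If $|C|=2$, the voltage is nonzero on both orbits or on just one. The first case is the bipartite double, which is the Desargues graph. The second is the antipodal cover by the dodecahedron.
\end{proof}

For the rest of this section, let $C$ be as in Theorem \ref{reduction}. Put $\Sigma=\Gamma_C$, and let bars denote images in $G/C$. Let $m$ be the length of the orbits of $\bar G^+$ on $V(\Sigma)$. On each of them $\bar G^+$ is primitive, and $\bar H^+$ is semiregular with at most two orbits.

\begin{lemma}\label{nonbip}
If $\Gamma$ is not bipartite, then it is a complete graph of even order, the Petersen graph, the dodecahedron graph or the folded $5$-cube.
\end{lemma}

\begin{proof}
Apply Theorem \ref{groups} to $\bar G$, whose degree $m=2|\bar H|$ is even. If $\bar G$ is $2$-transitive, then $\Sigma=\K_m$ and $\bar G$ is $3$-transitive. In each of the types (b), (c) and (e), the group $\bar G'$ then has at most two orbits on ordered triples. By Lemma \ref{triangles}, $C=1$.

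Otherwise $\bar G$ has type (d) or (e) and rank $3$. The graph $\Sigma$ has diameter $2$ and, being $2$-arc-transitive, has no triangles. In type (d) it is the Petersen graph, and Lemma \ref{small} applies.

In type (e), counting paths of length $2$ shows that $15-k$ divides $k(k-1)$. Also $k<8$, since $\Sigma$ is triangle-free and not bipartite. So $k=5$. Thus $\Sigma$ is a Cayley graph of the translation group $U=\Z_2^4$, with respect to a basis $s_1,\dots,s_4$ and one more vector $s_5$. As $\Sigma$ is triangle-free and not bipartite, $s_5=s_1+\dots+s_4$, and $\Sigma$ is the folded $5$-cube.

It remains to show that $C=1$. Since $U=[U,\bar G]$, the preimage $P$ of $U$ centralizes $C$, and so is nilpotent. It is regular on $V(\Gamma)$, so $\Gamma=\Cay(P,S)$, where $S=S^{-1}$ maps bijectively onto $\{s_1,\dots,s_5\}$. Hence $S$ consists of involutions, and $P$ is a $2$-group.

The element $\bar h\in U{:}S_5$ has order $8$, so it induces a $4$-cycle on the $s_i$, say fixing $s_5$. Then $\bar h^4$ is a nonzero vector fixed by this $4$-cycle, so $\bar h^4=s_5$. Thus $h^4=sc$ with $s\in S$ and $c\in C$. Now the $2$-group $C$ is generated by $h^8=c^2$, so it is trivial.
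\end{proof}

\begin{lemma}\label{bip1}
If $\Gamma$ is bipartite and $\bar G^+$ is unfaithful on the halves of $\Sigma$, then $\Gamma$ is $\K_{m,m}$, $\Had(4)$ or $\Had(8)$.
\end{lemma}

\begin{proof}
If $C=1$, use Lemma \ref{basic}(3). Otherwise Lemma \ref{unfaithful} applies with $N=C$, since the normalizer of a regular cyclic group is soluble. So $\Sigma=\K_{m,m}$. A $2$-transitive group of degree $m\geq3$ has trivial centre, so $\bar M=[\bar M,\bar G^+]$ and $M$ centralizes $C$. Hence $M$ is elementary abelian, $|C|=p$ and $|M|=|H|=p^{e+1}$.

The group $H^+$ normalizes the regular group $M$ on $\Delta_2$, so it embeds in $\AGL(e+1,p)$. If $H^+=H$, then \eqref{order} gives $p^e\leq e+1$, contrary to $p^e\geq3$. So $p=2$ and $|H^+|=2^e$, and \eqref{order} gives $2^{e-1}\leq e+1$. Thus $m=4$ or $8$, and $\Gamma$ is a Hadamard graph by Lemma \ref{squares}.
\end{proof}

\begin{lemma}\label{bip2}
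Let $\Gamma$ be bipartite, and let $\bar G^+$ be faithful on each half of $\Sigma$, of type {\rm(c)} with $T=\PSL(d,q)$ or $\PSL(2,11)$. Then $\Gamma$ is one of the graphs in Theorem {\rm\ref{main}(5), (6), (9)} or {\rm(10)}.
\end{lemma}

\begin{proof}
In case (i) of Lemma \ref{designs}, $\bar G^+$ is $3$-transitive, so $T=\PSL(2,q)$. Thus for $T=\PSL(d,q)$ we may always regard the halves of $\Sigma$ as points and hyperplanes, and for $T=\PSL(2,11)$ case (iii) holds. In particular, the lemma is true if $C=1$.

Let $E$ be the derived subgroup of the preimage of $T$. It is normal in $G$, it centralizes $C$, and it is a perfect central extension of $T$ by $E\cap C$. Let $v$ be a vertex and $B=v^C$. As $E_B$ commutes with the regular abelian group $C$ on $B$, it acts there through a homomorphism
\[
\psi:E_B\to C,\qquad\ker\psi=E_v.
\]
Since $T_B$ is nonabelian, $E_v\neq1$. If $E_v$ fixed $\Gamma(v)$ pointwise, the same would hold at every vertex, and connectivity would give $E_v=1$. So by Lemma \ref{basic}(2), $E$ is transitive on each half and on the edges. In particular, $\psi$ is onto.

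The transfer $E\to C$ defined by $\psi$ is trivial, because $E$ is perfect. It sends $z\in E\cap C$ to $z^m$. Hence
\begin{equation}\label{transfer}
\text{the exponent of $E\cap C$ divides $m$.}
\end{equation}

\emph{Case $T=\PSL(2,11)$.} By \eqref{transfer} and (F4), $E\cong T$. So $E_B\cong A_5$ is perfect, and $C=1$.

\smallskip
\emph{Case $T=\PSL(d,q)$ with $(d,q)\neq(3,2)$.} As $m$ is prime to $q$, (F4) shows that $E$ is a quotient of $\SL(V)$. In $\SL(V)$, the stabilizer of a point $\langle e\rangle$ has the stabilizer of the vector $e$ as its derived subgroup, with quotient $\F_q^*$. Hence $r=|C|$ divides $q-1$, and a vertex above $\langle e\rangle$ has the same stabilizer as $Ze$, where $Z$ has index $r$ in $\F_q^*$. The same holds dually. So we may identify the vertices with the classes $Ze$ and $Zf$, and the edges form one $\SL(V)$-orbit.

Take an edge $\{Ze,Zf\}$ and put $a=f(e)$. The group $\SL(V)$ is transitive on the pairs of a nonzero vector and a nonzero form with value $a$, provided that $a\neq0$ or $d\geq3$. If $a=0$, then $d\geq3$ because $k\geq3$, and $Ze$ is adjacent to all $r$ classes of multiples of $f$. Then $r=1$ and $\Gamma=B(\PG(d-1,q))$. If $a\neq0$, adjacency is given by $f(e)\in aZ$, and rescaling the forms gives $\Gamma\cong\Gamma(d,q,r)$.

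\smallskip
\emph{Case $T=\PSL(3,2)$.} Again $E\cong T$ by \eqref{transfer} and (F4). So $E_B\cong S_4$, and we may assume that $|C|=2$. Then $H\cong\Z_{14}$ lies in $G^+=E\times C$. An element of order $3$ in $E$ normalizing $H$ fixes a vertex in each half, and may be taken to act on $\Z_{14}$ as multiplication by $9$. Using the fixed vertices as origins, we get $i\sim j'$ exactly when $j-i\in S$, where $9S=S$ and $|S|=k\in\{3,4\}$.

The orbits of multiplication by $9$ are $\{0\}$, $\{7\}$, $\pm\{1,9,11\}$ and $7\pm\{1,9,11\}$. Each has constant parity, while $S$ contains both parities by connectivity. So $S=\pm\{0,1,9,11\}$ or $7\pm\{0,1,9,11\}$, and $\Gamma\cong X(3,2)$.
\end{proof}

\begin{lemma}\label{bip3}
Let $\Gamma$ be bipartite, and let $\bar G^+$ be faithful on each half of $\Sigma$ but not as in Lemma {\rm\ref{bip2}}. Then $\Gamma$ is one of the graphs in Theorem {\rm\ref{main}(3), (4), (6), (7)} or {\rm(11)}.
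\end{lemma}

\begin{proof}
We go through Theorem \ref{groups}, noting that $|\bar H|=m$. Type (a) is impossible, since vertex stabilizers are nonabelian. In type (b), $\Sigma$ is the cube by Lemma \ref{designs}, and Lemma \ref{small} applies.

In type (d), $\bar G^+$ has no element of order $10$, so the involution $z=\bar h^5$ lies outside $\bar G^+$. It centralizes an element of order $5$ in $A_5$. No automorphism of $A_5$ of order $2$ does this, so $z$ centralizes $A_5$. Thus $\langle z\rangle=C_{\bar G}(A_5)$ is normal in $\bar G$. Its preimage $C_1$ lies in $H$ and has ten orbits, on which $G/C_1\cong\bar G^+$ acts with type (d). So $\Gamma$ is a cyclic cover of the Petersen graph, and Lemma \ref{small} applies.

In type (e), the translation group $U$ is normal in $\bar G$. By \eqref{order}, $\bar h$ induces an automorphism of $U$ of order at most $4$. So $\bar h^4\in C_{\bar G^+}(U)=U$, contrary to $|\bar H|=16$.

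In type (c), $T$ is $A_m$, $M_m$ or $\AGL(3,2)$, and case (i) or (iv) of Lemma \ref{designs} holds. Lemma \ref{squares} applies, because $T$ is $3$-transitive in case (i) and equals $\bar G^+$ in case (iv). So $C$ is an abelian quotient of $T_{uv}$ by a subgroup containing $T_{uvx}$.

In case (iv), $T_{uv}$ is $S_4$ or $M_{10}$, and its derived subgroup has index $2$. So $|C|\leq2$, and $\Gamma$ is $\K_{m,m}$, $\Had(8)$ or $\Had(12)$.

In case (i) we show that $C=1$. If $T$ is $4$-transitive, then $T_{uvx}$ is a maximal non-normal subgroup of $T_{uv}$. If $T=M_{22}$, then $T_{uv}=\Z_2^4{:}A_5$ is perfect. If $T=\AGL(3,2)$, then $T_{uv}\cong S_4$ induces $S_3$ on the three affine planes through $u$ and $v$, and $T_{uvx}$ induces a transposition. In each case $(T_{uv})'T_{uvx}=T_{uv}$. So $\Gamma=\K_{m,m}-m\K_2$.
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{main}]
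Let $\Gamma$ be a connected $2$-arc-transitive bicirculant, and put $G=\Aut(\Gamma)$. If the valency is $2$, then $\Gamma$ is an even cycle. Otherwise choose $C$ as in Theorem \ref{reduction}.

If $\Gamma$ is not bipartite, Lemma \ref{nonbip} applies. If it is bipartite, Lemma \ref{bip1} applies when $G^+/C$ is unfaithful on the halves of $\Gamma_C$, and Lemma \ref{bip2} or \ref{bip3} applies when it is faithful. In every case $\Gamma$ is one of the graphs (1)--(11). The last assertion of the theorem is Lemma \ref{had}.
\end{proof}

\end{document}
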